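\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Safety, in Short: An Elementary Proof of the Pease--Whitmeyer Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pease and Whitmeyer call one action \textit{safer} than another if, whatever the decision-maker believes, greater risk aversion cannot overturn a preference for it. They prove that safety is equivalent to a pair of payoff inequalities, to single-crossing at every belief, and to a family of stochastic dominance comparisons. I give a short, self-contained proof of the whole equivalence. The main step is to subtract a multiple of the old utility from the new one so that the safer action becomes weakly better in every state. The proof needs no extreme-point argument and no theorem on stochastic orders.
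\end{abstract}

\noindent\textbf{\textit{Keywords:}} Risk Aversion; Safer Actions; Single-Crossing; Stochastic Dominance\\
\textbf{\textit{JEL Classifications:}} D81

\section{Introduction}

As a decision-maker (DM) grows more averse to risk, some of her options gain ground on others. Which ones? When the options are lotteries, the classical answer is a condition on distribution functions. Often, though, an analyst knows what each option pays in each state but not how likely the DM thinks the states are.

\citet{safety} answer the question for that analyst. In their terminology, action \(a\) is \emph{safer} than action \(b\) if a preference for \(a\) survives every concave transformation of utility, at every belief. Their main theorem characterizes this relation in three ways: by payoffs, by single-crossing, and by stochastic dominance.

Their proof has several layers. They solve the two-state problem, and lift the solution to general state spaces with the Krein--Milman theorem and a description of the extreme points of a set of beliefs. They then establish single-crossing by examining three ranges of payoffs. For the remaining links they invoke the classical theorem on single-crossing and risk aversion, along with three theorems on stochastic orders. One can bypass the extreme points by passing through single-crossing, but the sufficiency of the payoff condition then rests on the quoted results.

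This paper proves the full theorem from one property of concave functions: the slope of a chord falls as its endpoints move right. The payoff condition says that every chord along which \(a\) gains on \(b\) lies to the left of every chord along which it loses. A single number therefore separates the two families of slopes. That number turns the comparison of \(a\) and \(b\) into a state-by-state inequality, and taking expectations gives both safety and the dominance comparisons. Single-crossing follows from noticing the height at which the two distribution functions must cross. For the three converses, one two-state belief suffices.

\subsection{Related Work}

The theorem is Theorem 3.1 of \citet{safety}, and only the proof is offered as new. I know of no other proof of the full statement; \citet{auctions} quote the payoff characterization and apply it to auctions. I take two ideas from the original paper: comparing chord slopes across a pair of states, and testing necessity with a kinked utility at a two-state indifference belief.

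Certifying an implication between expectations by a pointwise inequality with a constant multiplier is the method of the diffidence theorem of \citet{gollier}. Closely related is the aggregation theorem of \citet{quah}, whose connection to risk aversion is discussed by \citet{safety} and \citet{curello}. I use neither theorem, since the multiplier here can simply be written down.

The classical results on single-crossing and risk aversion are due to \citet{karlin}, \citet{hammond}, \citet{lambert}, and \citet{jewitt}. The decomposition of dominance into a first-order step and a mean-preserving step can be found in \citet[Theorem 4.A.6]{shaked}. Truncating to equalize means is a standard device for such decompositions; I truncate the gain \(a-b\). \citet{attractive} also exploit concavity by moving one action toward another, in their case with constant weights.

\section{Model}

States \(\theta\) belong to a measurable space \(\Theta\), and \(\Delta\) is the set of probability measures, or beliefs, on it. Two actions are given by bounded measurable functions \(a,b\colon\Theta\to\R\), with monetary payoffs \(a_\theta\) and \(b_\theta\) in state \(\theta\). This covers the setting of \citet{safety}, where \(\Theta\) is compact and metrizable and actions are continuous. Partition the states into
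\[
\cA=\{\theta: a_\theta>b_\theta\},\qquad \cB=\{\theta: a_\theta<b_\theta\},\qquad \cC=\{\theta: a_\theta=b_\theta\}.
\]
As in their paper, neither action dominates the other, so \(\cA\) and \(\cB\) are nonempty.

\begin{definition}
Write \(a\succeq_S b\), and say that \(a\) is \emph{safer} than \(b\), if
\[
\E_\mu u(a)\ge \E_\mu u(b)\quad\Longrightarrow\quad \E_\mu \phi(u(a))\ge \E_\mu \phi(u(b))
\]
for all \(\mu\in\Delta\), all strictly increasing \(u\colon\R\to\R\), and all strictly increasing concave \(\phi\) defined on an interval containing the range of \(u\).
\end{definition}

\subsection{Single-Crossing and Dominance}

Under belief \(\mu\), the actions generate lotteries \(X_a^\mu\) and \(X_b^\mu\), with cumulative distribution functions (cdfs) \(F_a^\mu\) and \(F_b^\mu\).

\begin{definition}
Write \(F_a^\mu\succeq_{sc}F_b^\mu\) if there is a \emph{crossing point} \(\bar v\in\R\) with \(F_a^\mu\le F_b^\mu\) on \((-\infty,\bar v)\) and \(F_a^\mu\ge F_b^\mu\) on \([\bar v,\infty)\).
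\end{definition}

For bounded lotteries, \(X\) first-order stochastically dominates (FOSD) \(Y\) if its cdf is everywhere weakly lower. It second-order stochastically dominates (SOSD) \(Y\) if \(\E\phi(X)\ge\E\phi(Y)\) for every concave \(\phi\colon\R\to\R\).\footnote{Some authors test only increasing concave \(\phi\). The proof covers that convention too: it establishes dominance for all concave functions, and its converse uses only an increasing one. For the same reason, it does not matter whether \(u\) is required to be continuous, as the converse uses only \(u(x)=x\).}

\section{Main Result}

\begin{theorem}[\citealp{safety}]\label{thm:main}
These four properties are equivalent.
\begin{enumerate}
\item \(a\succeq_S b\).
\item \(b_\theta\le a_{\theta'}\) and \(a_\theta\le b_{\theta'}\) whenever \(\theta\in\cA\) and \(\theta'\in\cB\).
\item \(F_a^\mu\succeq_{sc}F_b^\mu\) at every belief \(\mu\).
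\item At every belief \(\mu\) with \(\E_\mu a\ge\E_\mu b\), some lottery \(\widetilde X\) satisfies \(X_a^\mu\) FOSD \(\widetilde X\) and \(\widetilde X\) SOSD \(X_b^\mu\). At every belief with \(\E_\mu a=\E_\mu b\), \(X_a^\mu\) SOSD \(X_b^\mu\).
\end{enumerate}
\end{theorem}

The main step is the following state-by-state inequality.

\begin{lemma}\label{lem:slope}
Assume Property 2. If \(u\) is strictly increasing and \(\phi\) is concave, there is a \(k\in\R\) for which \(h=\phi\circ u-ku\) satisfies \(h(a_\theta)\ge h(b_\theta)\) in every state. If \(\phi\) is increasing, then \(k\ge0\).
\end{lemma}

\begin{proof}
For \(\theta\notin\cC\), let \(s_\theta\) be the slope of the chord of \(\phi\) between \(u(a_\theta)\) and \(u(b_\theta)\). If \(\theta\in\cA\) and \(\theta'\in\cB\), Property 2 places each endpoint of \([u(b_\theta),u(a_\theta)]\) weakly to the left of the corresponding endpoint of \([u(a_{\theta'}),u(b_{\theta'})]\). By concavity, \(s_\theta\ge s_{\theta'}\). So \(k=\sup_{\theta'\in\cB}s_{\theta'}\) is finite, and it is nonnegative if \(\phi\) is increasing. For \(\theta\notin\cC\),
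\[
h(a_\theta)-h(b_\theta)=(s_\theta-k)\bigl(u(a_\theta)-u(b_\theta)\bigr).
\]
Both factors are nonnegative on \(\cA\) and both are nonpositive on \(\cB\). On \(\cC\) there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\((2\Rightarrow1)\) Take expectations in Lemma \ref{lem:slope}:
\[
\E_\mu\phi(u(a))-\E_\mu\phi(u(b))\ \ge\ k\bigl(\E_\mu u(a)-\E_\mu u(b)\bigr),\qquad\text{with } k\ge 0.
\]

\medskip
\noindent\((2\Rightarrow4)\) Let \(\E_\mu a\ge\E_\mu b\), and set \(c=\min\{a,b+\lambda\}\) for \(\lambda\ge0\). The mean of \(c\) is continuous in \(\lambda\) and is at most \(\E_\mu b\) at \(\lambda=0\), while \(c=a\) for large \(\lambda\). We can therefore choose \(\lambda\) with \(\E_\mu c=\E_\mu b\), and take \(c=a\) if \(\E_\mu a=\E_\mu b\). Let \(\widetilde X\) be the lottery generated by \(c\). Since \(c\le a\), \(X_a^\mu\) FOSD \(\widetilde X\).

Given a concave \(\phi\), take \(h(x)=\phi(x)-kx\) from Lemma \ref{lem:slope} with \(u(x)=x\). As \(h\) is concave and \(c_\theta\) lies between \(a_\theta\) and \(b_\theta\),
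\[
h(c_\theta)\ge\min\{h(a_\theta),h(b_\theta)\}=h(b_\theta).
\]
In expectation the linear terms cancel, leaving \(\E_\mu\phi(c)\ge\E_\mu\phi(b)\). Thus \(\widetilde X\) SOSD \(X_b^\mu\).

\medskip
\noindent\((2\Rightarrow3)\) Fix \(\mu\). States in \(\cC\) contribute equally to both cdfs, so it is enough to compare
\[
G_a(v)=\mu\{\theta\notin\cC: a_\theta\le v\}\qquad\text{and}\qquad G_b(v)=\mu\{\theta\notin\cC: b_\theta\le v\}.
\]
\begin{itemize}
\item If \(G_a(v)>G_b(v)\), some state \(\theta'\) has \(a_{\theta'}\le v<b_{\theta'}\). Then \(\theta'\in\cB\), so Property 2 gives \(b\le v\) throughout \(\cA\). Hence \(G_a(v)>G_b(v)\ge\mu(\cA)\).
\item If \(G_a(v)<G_b(v)\), some state \(\theta\) has \(b_\theta\le v<a_\theta\). Then \(\theta\in\cA\), so Property 2 gives \(b>v\) throughout \(\cB\). Hence \(G_a(v)<G_b(v)\le\mu(\cA)\).
\end{itemize}
Let \(\bar v\) be the least \(v\ge\inf a\) with \(G_a(v)\ge\mu(\cA)\). It exists because \(G_a\) is right-continuous and rises to \(\mu(\cA\cup\cB)\). Below \(\bar v\) we have \(G_a\le\mu(\cA)\), which excludes the first case. From \(\bar v\) on we have \(G_a\ge\mu(\cA)\), which excludes the second. So \(\bar v\) is a crossing point.

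\medskip
\noindent\((1,\ 3,\text{ or }4\Rightarrow2)\) This is Lemma \ref{lem:converse} in the appendix.
\end{proof}

\subsection{Intuition}

Think of \(s_\theta\) as the rate at which state \(\theta\) converts old utils into new ones. Under Property 2, each util that \(a\) gains over \(b\) is worth at least \(k\) after the transformation, and each util that it loses costs at most \(k\). If expected gains covered expected losses before, they still do. With two states, this is the secant comparison in Proposition 3.2 of \citet{safety}. The same \(k\) serves all pairs of states at once, which is why there is no need to break a belief into two-state pieces.

For single-crossing, suppose there are no ties. The lowest payoffs of \(b\), of total probability \(\mu(\cA)\), occur in \(\cA\), where \(a\) raises them. The rest occur in \(\cB\), where \(a\) lowers them. The cdfs accordingly cross at height \(\mu(\cA)\).

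For the converse, take a two-state belief at which the actions have equal means. If \(a\) pays anything outside the range of \(b\)'s two payoffs, a DM who is risk neutral on that range and is penalized for leaving it strictly prefers \(b\). This one utility detects a failure of either inequality in Property 2.

\section{Discussion}

Besides being short, the proof identifies the objects in the theorem. The cdfs cross where \(G_a\) reaches \(\mu(\cA)\), and the intermediate lottery is generated by \(a\) with its gains over \(b\) capped. The proof also uses no topology on the states and no continuity of utility.

Finally, it explains why safety does not depend on beliefs. By Lemma \ref{lem:slope} and the theorem, \(a\) is safer than \(b\) exactly when every increase in risk aversion, from \(u\) to \(\phi\circ u\), can be written as \(\phi\circ u=ku+h\) with \(k\ge0\) and \(h(a_\theta)\ge h(b_\theta)\) in all states. The first term respects the DM's old ranking, and the second favors \(a\) whatever she believes.

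\appendix

\section{Omitted Proof}

\begin{lemma}\label{lem:converse}
Each of Properties 1, 3, and 4 implies Property 2.
\end{lemma}

\begin{proof}
Fix \(\theta\in\cA\) and \(\theta'\in\cB\). Since \(a-b\) has opposite signs in these states, some belief \(\mu\) concentrated on them, with positive weight on each, has \(\E_\mu a=\E_\mu b\). Let \(I\) be the closed interval spanned by \(b_\theta\) and \(b_{\theta'}\). It suffices to show that \(X_a^\mu\) takes its values in \(I\), for then \(a_\theta>b_\theta\) forces \(a_\theta\le b_{\theta'}\), and \(a_{\theta'}<b_{\theta'}\) forces \(a_{\theta'}\ge b_\theta\).

\emph{Under Property 1 or 4.} The function \(\phi(x)=2x-\dist(x,I)\) is concave and strictly increasing. Property 1 with \(u(x)=x\), or the second sentence of Property 4, gives \(\E_\mu\phi(a)\ge\E_\mu\phi(b)\). The means cancel, so \(\E_\mu\dist(a,I)\le\E_\mu\dist(b,I)=0\), as required.

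\emph{Under Property 3.} Let \(\bar v\) be a crossing point. If \(\bar v\in I\), then \(F_a^\mu\le F_b^\mu=0\) to the left of \(I\) and \(F_a^\mu\ge F_b^\mu=1\) at its right endpoint, as required. If \(\bar v\notin I\), then either \(F_b^\mu=0\) below \(\bar v\) or \(F_b^\mu=1\) from \(\bar v\) on, so one cdf lies weakly above the other everywhere. They are right-continuous and \(\int(F_a^\mu-F_b^\mu)\,dv=\E_\mu b-\E_\mu a=0\), so they coincide. Again \(X_a^\mu\) takes its values in \(I\).
\end{proof}

\end{document}
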